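\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sG}{\mathsf G}
\newcommand{\sS}{\mathsf S}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\lk}{\operatorname{lk}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Competing histories and non-Gibbsianness\\
of Toom's model with two-sided noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Toom's north-east-center majority rule on $\Z^2$, with noise that turns a $1$
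into a $0$ with probability $p$ and a $0$ into a $1$ with probability $q$. It is an old
question whether the two low-noise phases of this model are Gibbs measures. Fern\'andez
and Toom showed that they are not when $q=0$, by an argument that needs a forbidden
transition. We answer the question for an open set of strictly positive parameters
inside the coexistence region: for every small $p>0$ and all $0<q<q_0(p)$, no
translation-invariant stationary measure is Gibbs, or even quasilocal.

The proof rests on the principle, known from Gibbs-non-Gibbs dynamical transitions, that
conditional probabilities are discontinuous at a configuration with two competing
histories. We construct configurations whose two histories stay distinct on all scales
down to the lattice spacing. Symmetric noise is not covered.
\end{abstract}

%%%%%%%%%%%%%%%%%% SECTION 1 %%%%%%%%%%%%%%%%%%%

\section{Introduction and main results}
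\label{S1}

\subsection{Background}

In Toom's model every site of $\Z^2$ repeatedly adopts the majority value among itself and
its northern and eastern neighbors, and occasionally makes an error. Toom~\cite{To80}
proved that weak noise leaves two stationary phases, however biased the noise is. The
Ising model, in contrast, loses one of its phases in any non-zero magnetic field. This
raises the question whether Toom's phases can be described by a Hamiltonian at all.

Lebowitz, Maes and Speer~\cite{LMS90} proved that stationary measures of probabilistic
cellular automata are Gibbs in a high-noise regime. Lebowitz and Schonmann~\cite{LS88}
argued that non-equilibrium stationary measures should in general be non-Gibbs, and van
Enter, Fern\'andez and Sokal~\cite{EFS93} discuss this expectation for automata with
several phases. For positive transition probabilities there is a dichotomy: if one
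translation-invariant stationary measure is Gibbs, then all of them are
(K\"unsch~\cite{Ku84} in continuous time; Dai Pra, Louis and R{\oe}lly~\cite{DLR02} in
discrete time).

The closest earlier result is due to Fern\'andez and Toom~\cite{FT03}; see also
Ponselet~\cite{Po13}. It concerns \emph{one-sided} noise. There a large aligned droplet
has a probability that is exponentially small in its diameter only, and no Gibbs measure
behaves in this way. With \emph{two-sided} noise every pattern has a probability that is
exponentially small in its area, so this obstruction disappears. The two-sided case is
described in \cite{FT03} as a long-standing problem, and simulations have pointed in both
directions~\cite{Ma97,Ma99}. To our knowledge it has not been decided for any pair of
positive parameters in the coexistence region.

\subsection{Motivation and outline}

Our approach comes from the theory of Gibbs-non-Gibbs dynamical transitions. Following the
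program of van Enter, Fern\'andez, den Hollander and Redig~\cite{EFHR10}, it was shown by
Fern\'andez, den Hollander and Mart\'inez~\cite{FHM13} that a time-evolved Kac model is
non-Gibbs precisely when some final profile has more than one optimal history. A small
change of the profile then selects the history, and the history determines the conditional
law of a single spin.

We apply this idea to a stationary measure on the lattice. For $q\ll p$ it is expensive to
create $1$'s and cheap to erase them. Consider a configuration that is $0$ except for a
bounded number of small islands of $1$'s at each distance $r_0,Mr_0,M^2r_0,\ldots$ from the
origin. It has two histories. In the first, each island was created by errors. In the
second, the islands are what remains of a large region of $1$'s that was erased shortly
before the observation. If that region is present on scale $r$, then the islands on scale
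$r$ force it to survive until it can be used on scale $r/M$. If it is absent, then the
islands are too small to pay for its creation. Thus the phase at infinity selects the
history near the origin.

Unlike in \cite{FHM13}, no rate function on trajectories is available, and we compare
probabilities directly, one scale at a time. The main difficulty is to show that a few
scattered islands force an entire \emph{region} of $1$'s in the past. We do this by a
topological argument.

Sections~\ref{S1.3}--\ref{S1.6} contain the definitions and the results. Section~\ref{S2}
reduces non-Gibbsianness to the existence of the two histories, Section~\ref{S3}
constructs them, and Section~\ref{S4} contains the topological argument. An estimate on a
fixed scale is proved in Appendix~\ref{appA}.

\subsection{Stochastic dynamics}
\label{S1.3}

We identify the position $(i,j)$ at time $t$ with the site $z=(-i,-j,t+i+j)\in\Z^3$. The
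\emph{time} of $z$ is $\tau(z):=z_1+z_2+z_3$, its \emph{parents} are $z-e_1,z-e_2,z-e_3$,
and $H_t:=\{\tau=t\}$ is a copy of $\Z^2$. We write $\|\cdot\|$ for the supremum norm and
$B(z,k)$ for the corresponding closed ball.

The \emph{noise} consists of two independent Bernoulli subsets $E_0$ and $E_1$ of
$\{\tau\le0\}$, with densities $p$ and $q/(1-p)$. Their elements are called $0$-errors
and $1$-errors. A \emph{trajectory} is a $\{0,1\}$-valued field $X$ such that
\begin{equation}
\label{rule}
X(z)=\begin{cases}
0,& z\in E_0,\\
1,& z\in E_1\setminus E_0,\\
\mathrm{maj}\big(X(z-e_1),X(z-e_2),X(z-e_3)\big),&\text{otherwise}.
\end{cases}
\end{equation}
Starting from all $0$'s, respectively all $1$'s, at a time that tends to $-\infty$, we
obtain the minimal trajectory $X^0$ and the maximal trajectory $X^1$. Their laws on $H_0$
are translation-invariant stationary measures $\mu_0$ and $\mu_1$, which are distinct when
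$p$ and $q$ are small~\cite{To80}.

An event is \emph{increasing} if it is preserved when $E_1$ grows and $E_0$ shrinks. By
the Harris inequality~\cite{Ha60}, increasing events are positively correlated.

\subsection{Gibbs versus non-Gibbs}

\begin{definition}
{\rm\bf [Quasilocality]}
A specification $\gamma=(\gamma_\Lambda)$ on $\{0,1\}^{\Z^2}$ is quasilocal if
$\eta\mapsto\gamma_\Lambda(A\mid\eta)$ is continuous for every finite $\Lambda$ and every
local event $A$. A probability measure is quasilocal if it is consistent with such a
specification.
\end{definition}

Every Gibbs measure for an absolutely summable interaction is quasilocal
\cite{EFS93,Ge88}. Our main result is the following.

\begin{theorem}
\label{main}
{\rm\bf [Non-Gibbsianness]}
There is a $p_0>0$ such that for every $p\in(0,p_0)$ there is a $q_0(p)\in(0,p)$ with the
following property. For all $q\in(0,q_0(p))$:\\
(i) No translation-invariant stationary measure is quasilocal. In particular, $\mu_0$ and
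$\mu_1$ are not Gibbs.\\
(ii) No stationary measure is Gibbs for a translation-invariant absolutely summable
interaction.
\end{theorem}

\noindent
{\bf Remarks:}\\
(1) No rate of decay is imposed on the interaction.\\
(2) All estimates are locally uniform in $p$, so the theorem covers an open set of
parameters. By spin-flip symmetry, $p$ and $q$ may be interchanged.\\
(3) The bias is essential to the proof, and our $q_0(p)$ is very small. The case of
comparable $p$ and $q$, including $p=q$, remains open.

\subsection{Bifurcation of histories}

The next theorem says that the choice between the two histories is felt at the origin,
however large the region on which we condition.

\begin{theorem}
\label{bif}
{\rm\bf [Selection from infinity]}
For every $p\in(0,p_0)$ there are $\chi>0$ and a finite set $\Lambda\ni0$ such that the
following holds for all sufficiently small $q>0$. For every $n$ there are a finite set
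$\Delta\supset\Lambda\cup([-n,n]^2\cap\Z^2)$ and a configuration $\xi$ on
$\Delta\setminus\Lambda$ with
\begin{equation}
\label{gap}
\mu_1\big(\eta(0)=1\mid\eta_{\Delta\setminus\Lambda}=\xi\big)\ge\chi,
\qquad
\mu_0\big(\eta(0)=1\mid\eta_{\Delta\setminus\Lambda}=\xi\big)\le q^{1/5}.
\end{equation}
\end{theorem}

To pass from two measures to one we use a version of the dichotomy in \cite{DLR02,Ku84}.
We include its short proof because we do not assume that there is an interaction.

\begin{proposition}
\label{entropy}
{\rm\bf [Zero relative entropy]}
Let $p,q\in(0,p_0)$, let $\nu$ be stationary and let $a\in\{0,1\}$. Along a sequence of
squares of side $n\to\infty$, the relative entropy of $\mu_a$ with respect to $\nu$ is
$o(n^2)$.
\end{proposition}

\subsection{Histories of scattered islands}
\label{S1.6}

Two sites are \emph{siblings} if they differ by $e_i-e_j$ with $i\ne j$. We make $\Z^3$
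into a graph by joining each site to its parents and its siblings. Each $H_t$ is then a
triangular lattice. An \emph{animal} is a finite connected set. A \emph{path} is a
sequence of sites each of which is a parent of the preceding one, and the step
$z\to z-e_i$ is an \emph{$i$-step}. A \emph{walk} may use any edges. A \emph{segment} is a
set $\{z+k(e_1-e_2)\colon 0\le k<n\}$.

For $E\subset\Z^3$, let $Y(E)$ be the smallest set that contains $E$ and contains every
site having two parents in it. This is the damage caused by errors at $E$ in the absence
of opposite errors. In particular,
\begin{equation}
\label{damage}
\{X^0=1\}\subset Y(E_1),\qquad \{X^1=0\}\subset Y(E_0).
\end{equation}

A site $v$ with $\tau(v)=-r$ is the apex of the \emph{cone}
$K=\{z\colon z\ge v,\ \tau(z)\le0\}$, the inequality being coordinatewise. We call
$T=K\cap H_0$ the \emph{triangle} of size $r$ with center $o=v+\frac r3(1,1,1)$, and we
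write $K=K(T)$. \emph{The noise in $K(T)$ does not affect the trajectory outside $K(T)$.}
Inside the cone we distinguish
\[
D(T):=H_0\cap B(o,r/100),\qquad R(T):=\{\tau\le0\}\cap B(o,r/4).
\]
Given $r$, a set $E$ is \emph{sparse} if $|A\cap E|\le\kappa|A|$ for all animals $A$ with
$|A|\ge\sqrt r$. Here $\kappa>0$ is an absolute constant that is fixed in
Section~\ref{S2.1}.

\begin{theorem}
\label{few}
{\rm\bf [Few old $0$'s among scattered $1$'s]}
For every $p\in(0,p_0)$ there are $N_0,C_0\ge1$ such that the following holds for all
$0<\sigma<\theta\le10^{-3}/C_0$ and $F<\infty$, provided that $q\le q_1$ and $r\ge r_1$,
where $q_1>0$ and $r_1$ depend on $p,\sigma,\theta,F$ only. Let $T$ be a triangle of size
$r$ and put $d=\theta r$. Call $x\in D(T)$
\begin{itemize}
\item \emph{surrounded} if for every $y\in H_0\cap B(x,C_0d)$ the set $H_0\cap B(y,2d)$
contains a segment of $\sigma r$ sites on which $X=1$;
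\item \emph{dirty} if $X(z)=0$ for some $z\in B(x,d)\setminus Y(E_0\cap R(T))$ with
$\tau(z)\le0$.
\end{itemize}
Then, whatever the trajectory outside $K(T)$, the probability that $E_0\cap R(T)$ is sparse
and that there are $N_0$ surrounded dirty sites at mutual distances at least $4C_0d$ is at
most $e^{-Fr}$.
\end{theorem}

\noindent
The point is that $N_0$ does not depend on $\theta$. A large triangle of $0$'s can shrink
and vanish just before time $0$, so dirty sites do occur. But they occur in a bounded
number of places only, however fine the resolution.

%%%%%%%%%%%%%%%%%% SECTION 2 %%%%%%%%%%%%%%%%%%%

\section{Proof of Proposition~\ref{entropy} and Theorem~\ref{main}}
\label{S2}

In Sections~\ref{S2}--\ref{S3} the letter $C$ denotes absolute constants. Lengths and
times are tacitly rounded to integers.

\subsection{Counting errors}
\label{S2.1}

We use Toom's Peierls argument in the form given to it by Berman and Simon~\cite{BS88} and
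G\'acs~\cite[Explanation Tree Lemma]{Ga21}.

\begin{lemma}
\label{toom}
{\rm\bf [Explanation trees]}
Every $z\in Y(E)$ belongs to an animal $A$ with $|A|\le4|A\cap E|$.
\end{lemma}

\begin{lemma}
\label{lines}
There is an absolute constant $c_1\in(0,1)$ with the following property. Let $\Gamma$ be a
path or a segment with $n$ sites, $m$ of which are within distance $\ell\ge1$ of $Y(E)$.
Then there is an animal $A\supset\Gamma$ with $\ell\,|A\cap E|\ge c_1\frac mn|A|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{toom}, each of the $m$ sites $z$ lies in an animal $A_z$ that contains
$k_z\ge1$ points of $E$ and has at most $7\ell k_z$ sites. By the Vitali covering lemma,
the balls $B(z,7\ell k_z)$ have a disjoint subfamily whose triples cover the $m$ sites. Let
$k$ be the sum of the $k_z$ over this subfamily. Since $\Gamma$ has at most $6u+1$ sites
in a ball of radius $u$, we have $m\le C\ell k$. The union of $\Gamma$ and the selected
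$A_z$ contains at least $k$ points of $E$ and has at most $n+7\ell k\le C\frac nm\ell k$
sites.
\end{proof}

Put $\kappa:=c_1/120$. Call a site $z$ \emph{quiet} for $E$ if $|A\cap E|\le\kappa|A|$ for
every animal $A\ni z$. Suppose that $z$ is quiet for $E'$ and for $E''$, and that a path
$\Gamma$ with $n$ sites comes within distance $b$ of $z$. Joining the animal of
Lemma~\ref{lines} to $z$ by at most $3b$ sites, we find
\begin{equation}
\label{quiet}
\#\{\text{sites of $\Gamma$ within distance $1$ of }Y(E'\cup E'')\}\le\tfrac1{20}(n+b).
\end{equation}

At most $C^n$ animals of size $n$ contain a given site. Hence, if $E$ is contained in a
Bernoulli set of density $\epsilon$, then
\begin{equation}
\label{peierls}
\PP\big(\exists\text{ animal }A\ni z\colon |A|=n,\ |A\cap E|\ge\delta n\big)
\le(C\epsilon^\delta)^n .
\end{equation}
We choose $p_0$ such that $C(2p_0)^\kappa\le\frac13$. For $p,q<p_0$ and $a\in\{0,1\}$, a
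given site is then quiet for $E_a$, and hence lies outside $Y(E_a)$, with probability at
least $\frac12$. Moreover, $E_a\cap R(T)$ is sparse with probability tending to $1$ as
$r\to\infty$.

\subsection{Droplets}

Call a set $V$ \emph{$E$-viable} in a region if every site of $V$ in that region has a
parent in $V$, and has two parents in $V$ unless it has a parent in $Y(E)$. The rule
\eqref{rule} gives two examples:
\begin{itemize}
\item $V=\{X=a\}\setminus Y(E)$, where $E$ contains all $a$-errors in the region;
\item $V=\{X=1,X'=0\}$, where $X$ and $X'$ obey \eqref{rule} in the region and
$\{X'=1\}\subset Y(E)$.
\end{itemize}

The \emph{droplet} with apex $v$ and height $h$ is $\{z\ge v\colon\tau(z-v)\le h\}$. Its
\emph{top} is the set of sites of time $\tau(v)+h$ within distance $h/10$ of
$v+\frac h3(1,1,1)$. Its \emph{skeleton} is the set of sites with $0\le\tau(z-v)\le h$
that are within distance $10$ of one of the three rays from $v$ with directions
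$(1,1,1)+7e_i$. The skeleton has at most $Ch$ sites. It replaces the ``spider'' of
\cite{FT03}, whose thin legs would be cut by two-sided noise.

\begin{lemma}
\label{droplet}
Let $V$ be $(E'\cup E'')$-viable in a droplet. If all sites of the skeleton are outside
$V$ and are quiet for $E'$ and for $E''$, then $V$ does not meet the top.
\end{lemma}

\begin{proof}
Take $v=0$ and put $f_i(z):=z_i-\tau(z)/10$. On each of the three rays two of the $f_i$
vanish. Suppose that $V$ meets the top, and follow a path in $V$ from there. We keep an
index $i$ that minimizes $f_i$, change it only when we must, and avoid the $i$-step
whenever possible. We claim that $\min_if_i$ stays positive. This is absurd, because
$\sum_if_i=0$ at time $0$.

Consider a stretch of the path with constant index $i$. Let $z$ be its first site and put
$\beta:=f_i(z)$. Then $\beta>0$ and $z$ is within distance $10\beta$ of the skeleton. For
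the first stretch this holds because $\beta\ge h/10$. For a later stretch we have
$\beta>-1$ by induction, and $f_j(z)=\beta+1$ for the previous index $j$. So $z$ is within
distance $|\beta|+|\beta+1|$ of a ray. As $z$ is not in the skeleton, $\beta>4$, and the
assertion follows.

If $f_i\le0$ after $n$ steps of the stretch, then at least $\beta+n/10$ of these are
$i$-steps. Each $i$-step starts at a site with a parent in $Y(E'\cup E'')$. By
\eqref{quiet} there are at most $(n+10\beta)/20$ such sites, a contradiction.
\end{proof}

Fix a triangle $T$ of size $r$, write $R=R(T)$, and let $h\ge\sqrt r$. We say that
$W\subset H_{-2h}$ is \emph{clean} if
\[
E_0\cap R\cap\{\tau\le-2h\}\text{ is sparse}\quad\text{and}\quad
X=1\text{ on }W\setminus Y(E_0\cap R).
\]
This event is determined at time $-2h$. Let $\hat X\ge X$ be the trajectory that starts from
all $1$'s at time $-2h$.

\begin{lemma}
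\label{clean}
Let $s=10^4h\le r/10$, and let $r$ be large.\\
(a) {\rm\bf [Cost of cleaning]} Let $x_1,\ldots,x_N\in D(T)$, $N\ge1$. Whatever the
trajectory outside $K(T)$, the set $H_{-2h}\cap\bigcup_iB(x_i,s/30)$ is clean with
probability at least $q^{CNs}$.\\
(b) {\rm\bf [Loss of memory]} Let $x\in D(T)$ and $s\le u\le r$. If
$H_{-2h}\cap B(x,u/30)$ is clean and $E_0\cap B(x,u/30)\cap\{-2h<\tau\le-h\}$ is sparse,
then $X=\hat X$ on $H_0\cap B(x,u/40)$.
\end{lemma}

\begin{proof}
Put $E':=E_0\cap R\cap\{\tau\le-2h\}$.

(a) Take the droplets with apexes $x_i-\frac s3(1,1,1)$ and height $s-2h$. Their tops cover
the set in question. Require that $E'$ is sparse and that all sites of the skeletons are
$1$-errors and are quiet for $E'$. By the Harris inequality this has probability at least
$q^{CNs}$. A quiet site is not in $E'$, so $X=1$ on the skeletons. Now apply
Lemma~\ref{droplet} to $\{X=0\}\setminus Y(E')$.

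(b) Let $E''$ be the second sparse set. A site where $X\ne\hat X$ starts a path of such
sites that reaches $H_{-2h}$. The $h$ sites of this path with times in $(-2h,-h]$ have
$X=0$. They lie in $Y(E'\cup E'')$, by cleanness and induction on time. Lemma~\ref{lines}
gives an animal that contradicts sparseness, because $2\kappa<c_1$.
\end{proof}

\subsection{Proof of Proposition~\ref{entropy}}

\begin{proof}
By symmetry we may take $a=1$. Let $X$ be a trajectory with one-time law $\nu$. Apply
Lemma~\ref{clean} with $N=1$, $x_1=x=o$ and $u=s=r/10$, and put
$\Lambda_r:=H_0\cap B(o,s/40)$. The noise after time $-2h$ is independent of cleanness.
Therefore the marginals on $\Lambda_r$ satisfy $\nu\ge q^{Cr}m_r$, where $m_r$ is a
sub-probability measure within total variation distance $o(1)$ of the law of $\hat X$.

We also have $X^1=\hat X$ on $\Lambda_r$ with probability $1-o(1)$. Indeed, a discrepancy
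gives a path of $h$ sites in $Y(E_0)$, which is unlikely by Lemma~\ref{lines} and
\eqref{peierls}. Thus the configurations on $\Lambda_r$ with $m_r<\frac12\mu_1$ have
$\mu_1$-probability $o(1)$. On these we use $\nu\ge\min(p,q)^{|\Lambda_r|}$, and on the
others $\mu_1/\nu\le2q^{-Cr}$. So the relative entropy on $\Lambda_r$ is $o(r^2)$. The same
follows for an inscribed square of side proportional to $r$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, given Theorem~\ref{bif}}

\begin{proof}
(i) Choose $q_0(p)<p$ so small that Theorem~\ref{bif} applies and $q_0^{1/5}<\chi/2$.
Suppose that a translation-invariant stationary measure $\nu$ is consistent with a
quasilocal specification $\gamma$. Since $\nu$ has full support, $\gamma$ is unique and
hence translation-invariant. We use the following result of
Georgii~\cite[Theorem 15.37]{Ge88}: if a translation-invariant measure has relative
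entropy $o(n^2)$ with respect to such a $\nu$ along a sequence of squares of side
$n\to\infty$, then it is consistent with $\gamma$. By Proposition~\ref{entropy}, both
$\mu_0$ and $\mu_1$ are consistent with $\gamma$.

The two conditional probabilities in \eqref{gap} are therefore averages of the continuous
function $\gamma_\Lambda(\eta(0)=1\mid\cdot\,)$ over configurations that equal $\xi$ on
$\Delta\setminus\Lambda$. Their difference tends to $0$ as $n\to\infty$, contrary to
\eqref{gap}.

(ii) Given such a measure, average its translates over large squares and take a limit
point. The result is translation-invariant, stationary and Gibbs, contrary to (i).
\end{proof}

%%%%%%%%%%%%%%%%%% SECTION 3 %%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{bif}}
\label{S3}

In this section we assume Theorem~\ref{few}. We build $\xi$ from the outside in.

\subsection{The induction}

Fix $p$. We will choose, in this order, a large integer $M$, small numbers $\theta$ and
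$\sigma$, a large $F$, a large $r_0$, and an upper bound on $q$. To a triangle $T$ of size
$r$ we attach the lengths
\[
\rho=r/M\ \gg\ d=\theta r\ \gg\ s=100\sigma r\ \gg\ h=10^{-4}s .
\]
Let $S_0=S_0(T)$ be a maximal subset of $D(T)$ that contains the center and has mutual
distances at least $d$. It has at most $N:=C\theta^{-2}$ elements. For $x\in S_0$, the
\emph{cell} $T_x$ is the triangle of size $s$ with center $x$, and the \emph{probe} at $x$
is the segment of $\sigma r$ sites that starts at $x$. For $S\subset S_0$ define the
increasing events
\begin{align*}
\sA(S)&:=\{X=1\text{ on the probes at all }x\in S\},\qquad \sA_T:=\sA(S_0),\\
\sB_T&:=\{\text{some animal $A$ meeting $D(T)$ has }|A|\ge r/100
\text{ and }|A\cap E_1|\ge|A|/4\}.
\end{align*}
The event $\sA_T$ says that islands are present on scale $r$. The event $\sB_T$ says that
enough $1$-errors have occurred to create a region of $1$'s on that scale.

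Let $T^+$ be the concentric triangle of size $2r$. A \emph{frame} for $T$ is a
configuration $\xi$ on a finite subset of $H_0\setminus T$ that has no $1$'s in $T^+$. For
$a\in\{0,1\}$ put $\pi^a:=\PP(\,\cdot\mid X^a=\xi)$. Under $\pi^a$ we write $X$ for $X^a$.
Under both measures the noise in $K(T)$ has its original law and is independent of the
remaining noise. We call the frame \emph{selective} if
\begin{equation}
\label{selective}
\pi^1(\sA_T)\ge e^{-Fr},\qquad \pi^0(\sB_T)\le q^{r/1000}.
\end{equation}

\begin{proposition}
\label{step}
The constants can be chosen such that the following holds for all small $q$. If $T$ has
size $r\ge Mr_0$, then every selective frame for $T$ can be extended to $T\setminus T'$,
for some triangle $T'\subset D(T)$ of size $r/M$, so that it becomes a selective frame for
$T'$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{bif}]
Let $T$ have size $r=M^jr_0$. Its probes have at most $r$ sites in total, if $\sigma$ is
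small. By \eqref{damage} and the Harris inequality, $X^1=1$ on all of them with
probability at least $2^{-r}$. Together with \eqref{peierls}, this shows that the empty
frame is selective. Apply Proposition~\ref{step} $j$ times. We obtain a selective frame
$\xi$ on $T\setminus T_0$ for a triangle $T_0$ of size $r_0$ with center $o_0\in D(T)$.

Since $o_0$ lies on a probe of $T_0$, we have $\pi^1(X(o_0)=1)\ge\chi:=e^{-Fr_0}$. If
$X^0(o_0)=1$, then by Lemma~\ref{toom} some animal $A\ni o_0$ has
$|A\cap E_1|\ge|A|/4$. Either $\sB_{T_0}$ occurs, or all errors in $A$ lie in $K(T_0)$.
Hence
\[
\pi^0(X(o_0)=1)\le q^{r_0/1000}+Cq^{1/4}\le q^{1/5}.
\]
Translate $o_0$ to the origin, and take $\Lambda=T_0$, $\Delta=T$ and $j$ large.
\end{proof}

The rest of the section proves Proposition~\ref{step}. Fix $T$ and a selective frame.

\subsection{Choice of the islands}

Call a pair $(S,T')$ \emph{admissible} if $S\subset S_0$, if $T'$ is a triangle of size
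$\rho$, and if its center $o'$ satisfies $H_0\cap B(o',3\rho)\subset D(T)\setminus S$. For
such a pair put
\[
W_S:=H_{-2h}\cap\bigcup_{x\in S}B(x,s/30),\qquad
W:=W_S\cup\big(H_{-2h}\cap B(o',\rho/30)\big).
\]

\begin{lemma}
\label{choice}
Let $M$ be large and $\theta$ small, depending on $p$ only. There is a $c_*>0$, depending
on $p$ only, such that for any $F$ and any small $\sigma$, for $r$ large and $q$ small,
some admissible pair satisfies
\begin{equation}
\label{ratio}
\pi^1(W\text{ is clean})\ge c_*\,e^{-F\rho/2}\,\pi^1(\sA(S)).
\end{equation}
\end{lemma}

\begin{proof}
We construct sets $O_0\subset O_1\subset\dots\subset O_{2M}\subset H_0$, beginning with
$O_0:=H_0\setminus D(T)$, and we put $S_k:=S_0\setminus O_k$.

Given $O_k$, let $O_k^+$ be its $2C_0d$-neighborhood in $H_0$. On $\sA(S_k)$, every site of
$H_0\setminus O_k^+$ is surrounded. By the Harris inequality for the noise in $K(T)$,
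\[
\pi^1\big(\sA(S_k),\ E_0\cap R\text{ is sparse}\big)\ge\tfrac34\pi^1(\sA(S_k)).
\]
Also $\pi^1(\sA(S_k))\ge\pi^1(\sA_T)\ge e^{-Fr}$. Apply Theorem~\ref{few} with $F+1$ in
place of $F$. It follows that, with probability at least $\frac12\pi^1(\sA(S_k))$, the set
$E_0\cap R$ is sparse and the dirty sites outside $O_k^+$ are covered by $N_0$ balls of
radius $5C_0d$ with centers in $S_0$. Fix the most likely of the at most $N^{N_0}$ choices
of these balls. Choose a ball of radius $3\rho$ in $H_0$ that avoids them and $O_k^+$, and
let $T'_{k+1}$ be the concentric triangle of size $\rho$. Let $O_{k+1}$ be the union of
$O_k^+$ and these $N_0+1$ balls.

The last ball exists for all $k<2M$. Indeed, for small $\theta$ the set to be avoided meets
$B(o,r/200)$ only within $2M(N_0+1)$ balls of radius $4\rho$. These rule out at most
$CMN_0\rho^2=CN_0r^2/M$ centers, which leaves a choice when $M$ is large.

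The pair $(S_{k+1},T'_{k+1})$ is admissible. Each site of the associated set $W$ is within
distance $d$ of a site of $H_0$ that lies outside $O_k^+$ and outside the $N_0$ balls.
Therefore
\[
\pi^1(W\text{ is clean})\ge\tfrac12N^{-N_0}\pi^1(\sA(S_k)).
\]
The numbers $\pi^1(\sA(S_k))$, $0\le k\le2M$, all lie in $[e^{-Fr},1]$. So
$\pi^1(\sA(S_{k+1}))\le e^{Fr/(2M)}\pi^1(\sA(S_k))$ for some $k<2M$, which gives
\eqref{ratio}.
\end{proof}

\subsection{One endpoint for both histories}

Fix the pair from Lemma~\ref{choice}. We call $T'$ and the cells $T_x$, $x\in S$, the
\emph{small triangles}. They are disjoint, and so are their cones. Let $\Sigma$ be their
complement in $T$.

The configuration on $\Sigma$ will be $0$. The cost of this may be of order $r^2$, whereas
we need accuracy of order $r$. In the next lemma that cost is the factor $Z$, which is the
same in the lower and the upper bounds.

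\begin{lemma}
\label{pattern}
There are a number $Z>0$ and a probability measure $Q$ on configurations $\zeta$ on
$T\setminus T'$, concentrated on those that equal $0$ on $\Sigma$ and $1$ on the probes of
$S$, such that
\begin{align}
\pi^0(X=\zeta)&\ge p^{C_*r}Z\,Q(\zeta)\,\pi^0(W_S\text{ is clean}),\label{low0}\\
\pi^1(X=\zeta,\ \sA_{T'})&\ge p^{C_*r}Z\,Q(\zeta)\,\pi^1(W\text{ is clean}),\label{low1}\\
\pi^a(X=0\text{ on }\Sigma,\ \sG)&\le Z\,\pi^a(\sG)
\quad\text{for increasing $\sG$ and }a\in\{0,1\}.\label{up}
\end{align}
The constant $C_*$ depends on $M,\theta,\sigma$ only.
\end{lemma}

\begin{proof}
For a triangle $\tilde T$, let $X_{\tilde T}$ be the field that obeys \eqref{rule} on
$K(\tilde T)\cap\{\tau>-h\}$ and vanishes elsewhere. Then $X_{\tilde T}\le X$. Put
\[
Z:=\PP(X_T=0\text{ on }\Sigma).
\]
The bound \eqref{up} follows from $X_T\le X$ and the Harris inequality in $K(T)$. The lower
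bounds take three steps.

\medskip\noindent
(1) \emph{Conditions on the noise.}
The \emph{core} of a small triangle of size $u$ is the set of its sites within distance
$u/40$ of its center. The probes of $S$ and the probes of $T'$ lie within distance $u/50$
of the respective centers. Cover $T$ minus the cores by the tops of at most $C(r/h)^2$
droplets of height $h-1$, each top meeting that set. Let $\Gamma_0$ be the union of their
skeletons. Let $\Gamma$ be the union of $\Gamma_0$ and the boundaries of $T$ and of the
cells. Then $|\Gamma|\le Cr^2/h$, which is a constant times $r$.

Let $\In$ be the part of the cones of the small triangles with $\tau>-2h$, and put
$\Out:=(K(T^+)\cap\{\tau>-h\})\setminus\In$. Let $\sS_\Out$ be the decreasing event that
$\Gamma_0\cap\Out\subset E_0$ and that all sites of $\Gamma$ are quiet for $E_1\cap\Out$.
Let $\sS_\In$ be the event that the same two conditions hold with $\In$ in place of $\Out$,
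and that in addition
\begin{itemize}
\item $E_0\cap\In\cap\{\tau\le-h\}$ is sparse;
\item the probes of $S$ and of $T'$ avoid $Y(E_0\cap\{\tau>-2h\})$.
\end{itemize}
The last two conditions are increasing and involve only $E_0\cap\In\setminus\Gamma_0$. So
the Harris inequality gives $\PP(\sS_\In)\PP(\sS_\Out)\ge p^{C_*r}$.

\medskip\noindent
(2) \emph{The endpoint.}
Assume $\sS_\In\cap\sS_\Out$. Lemma~\ref{droplet}, applied to $\{X=1,X_{T^+}=0\}$, shows
that $X=X_{T^+}$ on $T$ minus the cores.

Next, $X_{T^+}=X_{\tilde T}$ on $\tilde T$ when $\tilde T$ is $T$ or a cell. Otherwise a
path on which the two fields differ starts in $\tilde T$. Both fields vanish at time $-h$,
so the path leaves $K(\tilde T)$, say after $n$ sites. Its starting point is then within
distance $n$ of the boundary of $\tilde T$. All $n$ sites have $X_{T^+}=1$ and so lie in
$Y(E_1\cap(\In\cup\Out))$. This contradicts \eqref{quiet}.

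Assume also that $X_T=0$ on $\Sigma$ and that $W_S$ is clean. By Lemma~\ref{clean}(b), the
restriction of $X$ to $T\setminus T'$ is then
\[
g:=\begin{cases}
0&\text{on }\Sigma,\\
X_{T_x}&\text{on $T_x$ minus its core},\ x\in S,\\
\hat X&\text{on the core of }T_x,\ x\in S.
\end{cases}
\]
This is a function of the noise in $\In$ alone, and it equals $1$ on the probes of $S$. If
all of $W$ is clean, then $X=\hat X$ on the core of $T'$ as well, and $\sA_{T'}$ occurs.
Let $Q$ be the law of $g$ under $\PP(\,\cdot\mid\sS_\In)$.

\medskip\noindent
(3) \emph{The probability.}
Condition $\pi^a$ on all the noise outside $\Out$. This determines $\sS_\In$, $g$ and
cleanness. The noise in $\Out$ influences $H_0$ only within $T^+$, where the frame has no
$1$'s. Its conditional law is therefore the product law conditioned on a decreasing event.
The events $\sS_\Out$ and $\{X_T=0\text{ on }\Sigma\}$ are decreasing and depend only on
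the noise in $\Out$. By the Harris inequality, their intersection has conditional
probability at least $\PP(\sS_\Out)Z$. Finally, under $\pi^a$ the noise in $\In$ has its
original law and is independent of cleanness. This proves \eqref{low0} and \eqref{low1}.
\end{proof}

\subsection{Proof of Proposition~\ref{step}}

\begin{proof}
By \eqref{up} and the Markov inequality, for a given $a$ and a given increasing $\sG$ the
bound
\[
\pi^a(X=\zeta,\ \sG)\le3Z\,Q(\zeta)\,\pi^a(\sG)
\]
fails on a set of $\zeta$ of $Q$-measure at most $\frac13$. Choose $\zeta$ with
$Q(\zeta)>0$ for which it holds both with $(a,\sG)=(1,\sA(S))$ and with
$(a,\sG)=(0,\sB_{T'})$. Together, $\xi$ and $\zeta$ form a frame for $T'$, because $T'^+$
lies in $T$ and meets no cell of $S$. We verify \eqref{selective} for this frame.

The event $\{X=\zeta\}$ implies $\sA(S)$. Hence \eqref{low1} and \eqref{ratio} give
\[
\pi^1(\sA_{T'}\mid X=\zeta)
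\ge\frac{p^{C_*r}\,\pi^1(W\text{ is clean})}{3\,\pi^1(\sA(S))}
\ge\frac{c_*}3\,p^{C_*M\rho}\,e^{-F\rho/2}.
\]
This is at least $e^{-F\rho}$ if $F:=4C_*M\log(1/p)$ and $r_0$ is large.

An animal that meets $D(T')$ either has at least $r/100$ sites or has all its errors in
$K(T)$. By \eqref{selective} and \eqref{peierls}, for small $q$,
\[
\pi^0(\sB_{T'})\le q^{r/1000}+C\rho^2\sum_{n\ge\rho/100}(Cq^{1/4})^n\le q^{\rho/500}.
\]
Hence \eqref{low0} and Lemma~\ref{clean}(a) give
\[
\pi^0(\sB_{T'}\mid X=\zeta)\le3\,p^{-C_*M\rho}\,q^{-CNs}\,q^{\rho/500}.
\]
We choose $\sigma$ so small that $CNs\le\rho/2000$. This choice depends on $M$ and $\theta$
only, so it precedes that of $C_*$ and $F$. For small $q$ the right-hand side is then at
most $q^{\rho/1000}$.
\end{proof}

%%%%%%%%%%%%%%%%%% SECTION 4 %%%%%%%%%%%%%%%%%%%

\section{Proof of Theorem~\ref{few}}
\label{S4}

Because of the bias, a thin layer of $0$'s between $1$'s thickens. (For a deterministic
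variant of Toom's rule, thickening was studied by G\'acs~\cite{Ga90}.) Read backwards in
time, this says that nearby $1$'s are connected in the recent past. A surrounded dirty
site therefore yields a path of $0$'s that is linked with a loop of $1$'s. We show that a
large number of such links must multiply as we go back in time, until there is no room
for them.

In this section $R=R(T)$, and the constants $c,C,C_1,C_2,C_3,\delta_1,\delta_2,\varepsilon$
depend on $p$ only. All sites that we use lie in $B(o,r/5)$; this is checked at the end.

\subsection{Connecting $1$'s in the past}

We begin with a statement on a fixed scale, which is proved in Appendix~\ref{appA}.

\begin{proposition}
\label{block}
There is a $c_0=c_0(p)\in(0,\frac1{10}]$ such that for every $b<\infty$ there are
arbitrarily large $L$ with the following property. Put $L':=\lceil40/c_0\rceil L$. To each
site $x$ one can attach an event ``$x$ is irregular'', determined by the noise and the
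trajectory in $B(x,3L')$ at times in $[\tau(x)-L',\tau(x)]$, whose conditional probability
given all earlier times is at most $e^{-bL}$, for every $q$. If $x$ is regular, $X(x)=1$
and $B(x,3L')$ contains no $1$-error, then:\\
(a) {\rm\bf [Steering]} For all $i\ne j$ there is a path of $1$'s from $x$ with $L$ steps,
of which at least $c_0L$ are $i$-steps and at most $c_0L/10$ are $j$-steps.\\
(b) {\rm\bf [Closing]} If $X(y)=1$, $\tau(y)=\tau(x)$ and $\|x-y\|\le4L$, then there are
paths of $1$'s with $L'$ steps from $x$ and from $y$ whose endpoints are joined by a walk
of $1$'s in $H_{\tau(x)-L'}\cap B(x,2L')$.
\end{proposition}

Steering allows us to control the difference of two paths. Let $x$ and $y$ have the same
time and satisfy the conclusion of (a), and let $v\in\mathbb R^3$ have coordinate sum zero.
Then there are paths of $1$'s with $L$ steps whose endpoints $x',y'$ satisfy
\begin{equation}
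\label{contract}
\|x'-y'-v\|\le\|x-y-v\|-0.9\,c_0L\qquad\text{whenever }\|x-y-v\|\ge4L.
\end{equation}
Indeed, let the $i$-th coordinate of $x-y-v$ be the largest and the $j$-th the smallest.
Steer $x$ with $(i,j)$ and $y$ with $(j,i)$. Both coordinates move towards zero by an amount
between $0.9\,c_0L$ and $L$. The third has modulus at most $\frac12\|x-y-v\|$ and changes
by at most $L$.

Let the set $\cD$ of \emph{defects} consist of $E_1\cap R$ and of all $z\in L\Z^3\cap R$
such that $z+[0,L)^3$ contains an irregular site of time $\le0$. For any $b<\infty$ we can
choose first $L$ and then $q_1$ such that
\begin{equation}
\label{product}
\PP(A\subset\cD)\le e^{-bL|A|}\qquad\text{for all finite }A.
\end{equation}
To see this, split $L\Z^3$ into the cosets of $20L'\Z^3$, whose number depends on $p$ only.
Two sites of one coset either have times that differ by at least $20L'$, or have the same
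time and give events that are conditionally independent given the past. So within a coset
the bounds of Proposition~\ref{block} multiply. If $A\subset\cD$, then a fixed fraction of
$A$ consists either of $1$-errors or of defects of the second kind in one coset. A union
bound over subsets of $A$ gives \eqref{product}.

Call an animal $A$ \emph{$\delta$-heavy} if $L\,|A\cap\cD|\ge\delta|A|$. For a small
$\delta_1\le\min(c_1,\frac1{10})$, let $\varrho(x)$ be the largest size of a
$\delta_1$-heavy animal containing $x$, with $\varrho(x)=0$ if there is none. If
$\varrho(x)>0$, then $\varrho(x)\ge L$. If $\varrho(x)=0$, then no site of $Y(\cD)$ is
within distance $2$ of $x$, by Lemma~\ref{toom}. The set
\[
U:=\{X=1\}\setminus Y(\cD)
\]
is $\cD$-viable in $R$.

\begin{lemma}
\label{connect}
For suitable $\delta_1$ and an integer $C_1$ the following holds. Let $x,y\in U$ and
$k\ge\max(\|x-y\|,\varrho(x),L)$. Then $x$ and $y$ are joined by a walk in
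$U\cap B(x,C_1k)$ that visits no time later than $\max(\tau(x),\tau(y))$. If $x$ and $y$
are siblings, then all inner sites $z$ of the walk satisfy $\tau(z)<\tau(x)$ and
$\|z-x\|\le2(\tau(x)-\tau(z))$.
\end{lemma}

\begin{proof}
Move the later site along a path in $U$ until the two times agree. The distance is then at
most $4k$. Continue both paths in $U$ for up to $n:=\lceil20k/(c_0L)\rceil$ rounds of $L$
steps. A round is good if it starts with both sites at distance more than $3L'$ from
$Y(\cD)$. In that case Proposition~\ref{block} applies to both, and all $1$'s involved are
in $U$. In a good round we finish by closing if the distance is at most $4L$, and
otherwise we use \eqref{contract} with $v=0$. In a bad round we take arbitrary steps, and
the distance grows by at most $L$. If we finish, then the walk has the stated properties.

If we do not finish, then at least $c_0n/5$ rounds are bad, since the distance cannot
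become negative. So one of the two paths has a fraction $c_0/10$ of its $nL$ sites within
distance $4L'$ of $Y(\cD)$. Apply Lemma~\ref{lines} and join the resulting animal to $x$.
Since $L'/L$ depends on $p$ only, for small $\delta_1$ we obtain a $\delta_1$-heavy animal
with more than $k$ sites. This contradicts $k\ge\varrho(x)$.
\end{proof}

\subsection{Safe paths of $0$'s}

The cubes $B(x,C_1\varrho(x))$ with $\varrho(x)>0$ are called \emph{holes}. Choose a
disjoint family of holes whose triples cover all holes. The \emph{spider} of a chosen hole
consists of the three edges of the tripled cube that meet at its lowest corner. As in
\cite{FT03}, the tripled cube is contained in $Y(\text{spider})$. Let $E_*$ be the union of
$E_0\cap R$ and all spiders. The set
\[
V:=\{X=0\}\setminus Y(E_*)
\]
is $E_*$-viable in $R$ and avoids all holes. Paths in $V$ are called \emph{safe}.

\begin{lemma}
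\label{safe}
There is a $\delta_2\in(0,\delta_1]$ with the following property. Suppose that $E_0\cap R$
is sparse. If a path has $n\ge\sqrt r$ sites, at least $n/10$ of which are within distance
$1$ of $Y(E_*)$, then it is contained in a $\delta_2$-heavy animal.
\end{lemma}

\begin{proof}
By Lemma~\ref{lines}, the path lies in an animal $A$ with $|A\cap E_*|\ge c_1|A|/10$. By
sparseness, at least $c_1|A|/20$ sites of $A$ lie on spiders. Let $x_1,x_2,\ldots$ be the
centers of the chosen holes whose spiders meet $A$, and put $m:=\sum_i\varrho(x_i)$. Then
$|A|\le Cm$. Each $x_i$ lies in a $\delta_1$-heavy animal $A_i$ of size $\varrho(x_i)$.
These animals are disjoint, because the holes are, and $A_i$ can be joined to $A$ by
$C\varrho(x_i)$ sites. The union has at most $Cm$ sites and at least $\delta_1m/L$ defects.
\end{proof}

Let $\varepsilon>0$ be the constant fixed in Lemma~\ref{branch} below, and let $\delta_3>0$
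be small depending on $p$ and $\sigma$. Consider the event
\begin{equation}
\label{goodevent}
\begin{gathered}
\text{every family of disjoint $\delta_2$-heavy animals, each with at least $\sqrt r$
sites,}\\
\text{has total size less than $\delta_3r$.}
\end{gathered}
\end{equation}
A family of total size $n$ has at most $n/\sqrt r$ members, each of which meets $R$. By
\eqref{product}, the probability that \eqref{goodevent} fails is at most
\[
\sum_{n\ge\delta_3r}(Cr^3)^{n/\sqrt r}\,C^n\,e^{-b\delta_2n}\le e^{-Fr},
\]
provided that $b$ and then $r$ are large. This fixes $L$ and $q_1$.

\emph{From now on we assume \eqref{goodevent} and that $E_0\cap R$ is sparse.} It remains
to prove the deterministic statement that there are no $N_0$ well-separated surrounded
dirty sites.

Every $\delta_2$-heavy animal has fewer than $\delta_3r$ sites. Moreover, there is a time
$t_*\in[-r/100,-r/200]$ such that, for all $u\ge r^{2/3}$,
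\begin{equation}
\label{focal}
\text{every $\delta_2$-heavy animal meeting $\{t_*\le\tau\le t_*+2u\}$ has fewer than
$\varepsilon u$ sites.}
\end{equation}
Indeed, to each $\delta_2$-heavy animal $A$ with $|A|\ge\sqrt r$ attach the interval of
radius $3|A|/\varepsilon$ around the time of one of its sites. Disjoint intervals belong to
disjoint animals. By the Vitali lemma and \eqref{goodevent}, the intervals cover a length
of at most $18\delta_3r/\varepsilon<r/400$. Any $t_*$ outside them satisfies
\eqref{focal}.

\subsection{Linking numbers}
\label{S4.3}

Let $\omega$ be a closed walk, and let $\phi$ be a path that avoids $\omega$ and is defined
at all times visited by $\omega$. Write $\phi(t)$ for its site at time $t$. The map
$z\mapsto z-\phi(\tau(z))$ sends $\omega$ to a closed walk, possibly with pauses, in the
triangular lattice $H_0$ minus the origin. Let $\lk(\omega,\phi)$ be the winding number of
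this walk around the origin. It has the following properties.
\begin{itemize}
\item[(L1)] It vanishes if $\omega$ has at most four edges.
\item[(L2)] It vanishes if $\omega$ lies in a cube that $\phi$ avoids.
\item[(L3)] Project orthogonally onto the plane of $H_0$. If $\omega$ has its times in
$[t-w,t]$ and its projection is at Euclidean distance more than $w$ from that of
$\phi(t)$, then $\lk(\omega,\phi)$ is the winding number of the first projection around
the second.
\end{itemize}
Property (L1) holds because it takes six edges to go around a site. For (L2), interpolate
$\phi$ linearly and contract $\omega$ within the cube. For (L3), straighten $\phi$.

A closed walk can be \emph{lowered} as follows. At its latest time, replace every edge
between siblings $x,y$ by a detour from $x$ to $y$ through earlier sites. After this, each
site $z$ of the latest time is entered from a parent and left to a parent, and we delete
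$z$. The deletion does not change linking numbers, by (L1). If $x$ and $y$ each have two
parents in a set, then $x-e_i$ and $y-e_i$ are both in that set for some $i$. The
\emph{parallel} detour $x,\,x-e_i,\,y-e_i,\,y$ does not change linking numbers with paths
outside that set, again by (L1).

\begin{lemma}
\label{lower}
Let $\omega$ be a closed walk in $U$ with times in $(t,t']$, and suppose that
$\varrho\le w$ at all sites with such times. Then there is a closed walk $\omega'$ in $U$,
with times in $[t-3C_1w,t]$, that has the same linking number as $\omega$ with every safe
path defined from the latest time of $\omega$ down to time $t-3C_1w$. Each $z\in\omega'$
satisfies $\|z-x\|\le2(\tau(x)-\tau(z))$ for some $x\in\omega$.
\end{lemma}

\begin{proof}
Lower $\omega$ repeatedly. For siblings $x,y$ with $\varrho(x)=0$, use a parallel detour in
$U$. If $\varrho(x)>0$, use Lemma~\ref{connect} with $k=\varrho(x)$. That detour lies in a
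hole, so (L2) applies.
\end{proof}

\subsection{Links multiply}

A \emph{cycle} is a sum modulo $2$ of closed walks in $U$, viewed as sets of edges. From
now on linking and winding numbers are taken modulo $2$, so that they are linear in the
cycle. A \emph{system of order $n$ at level $u$} consists of cycles
$\omega_1,\ldots,\omega_n$ with times in $[t_*+u,t_*+2u]$, and safe paths
$\phi_1,\ldots,\phi_n$ that start no earlier than the latest time of the cycles and end at
time $t_*+u$, such that
\[
\lk(\omega_i,\phi_j)=1_{\{i=j\}}.
\]

\begin{lemma}
\label{branch}
For suitable $\varepsilon$ and $C_2$ the following holds. Let $u\ge r^{2/3}$ and
$n\ge C_2(r/u)^2$. If there is a system of order $n$ at level $u$, then there is a system
of order at least $1.6\,n$ at level $0.99\,u$.
\end{lemma}

\begin{proof}
Put $w:=\varepsilon u$ and $t:=t_*+0.995\,u$. By \eqref{focal}, $\varrho\le w$ at all times
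involved. There are four steps.

\medskip\noindent
(1) \emph{Each path branches.}
Put $m:=u/200$. For $k=1,2,3$, extend $\phi_j$ by $m$ steps in $V$, avoiding the $k$-step
whenever possible. By Lemma~\ref{safe} and \eqref{focal}, the $k$-th extension has at most
$m/10$ $k$-steps. If the three endpoints were within distance $m/10$ of each other, then the
first extension would have at most $m/5$ steps of each of the three types, which is
impossible. So two extensions are at distance at least $u/2000$ at time $t$. Call them
$\phi_{j,1}$ and $\phi_{j,2}$, and continue them in $V$ to time $t_*+0.99\,u$. By
Lemma~\ref{lower} we may replace the $\omega_i$ by cycles with times in $[t-3C_1w,t]$ that
satisfy $\lk(\omega_i,\phi_{j,l})=1_{\{i=j\}}$ for $l=1,2$.

\medskip\noindent
(2) \emph{Most cycles can be made thin.}
In the plane of projection, place a square grid of mesh $w$ in general position. Consider
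the linear combinations of the $\omega_i$ whose projections have winding number $0$ around
every vertex of the grid. This imposes at most $C(r/w)^2$ linear conditions, which is at
most $n/10$ if $C_2$ is large in terms of $\varepsilon$. Gaussian elimination gives an
index set $I$ with $|I|\ge0.9\,n$ and combinations $\tilde\omega_i$, $i\in I$, of this
kind such that
\[
\lk(\tilde\omega_i,\phi_{j,l})=1_{\{i=j\}},\qquad i,j\in I,\ l=1,2.
\]
The projection of each $\tilde\omega_i$ crosses every edge of the grid an even number of
times.

\medskip\noindent
(3) \emph{Thin cycles can be cut.}
Let $\omega$ be one of the $\tilde\omega_i$, and let $J$ be a square whose boundary is made
of grid edges. On each of these edges, pair up the crossing points of $\omega$. Two paired
points lie on edges of $\omega$ whose endpoints are sites of $U$ at distance at most $Cw$.
Join the two points by following these edges to an endpoint and using
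Lemma~\ref{connect}. For a suitable integer $C_3$, each such connection has diameter at
most $C_3w$ in the Euclidean norm, and the connections and $\omega$ have their times in
$[t-C_3w,t]$. Let $\omega^J$ be the sum of the connections and of the part of $\omega$
that projects into $J$. This is a cycle.

Call a path \emph{deep} in $J$ if at time $t$ it projects into $J$, at distance more than
$2C_3w$ from $\partial J$. We claim that
\begin{equation}
\label{cut}
\lk(\omega^J,\phi)=\begin{cases}
\lk(\omega,\phi),&\text{if $\phi$ is deep in }J,\\
0,&\text{if $\phi$ is deep in a square that does not overlap }J.
\end{cases}
\end{equation}
The second line follows from (L3). For the first line, (L3) reduces the claim to showing
that the projection of $\omega+\omega^J$ does not wind around the projection of $\phi(t)$.
Deform each projected connection onto the piece of $\partial J$ between its two crossing
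points. Then $\omega^J$ becomes a planar cycle $\lambda_1$ contained in $J$, and
$\omega+\omega^J$ becomes a planar cycle $\lambda_2$ that avoids the interior of $J$. Both
avoid the corners of $J$. Around a corner, $\lambda_1$ has winding number $0$ because it
lies in $J$, and $\lambda_1+\lambda_2$ has winding number $0$ by step (2). So $\lambda_2$
has winding number $0$ around the corner, and hence around every interior point of $J$.
This proves \eqref{cut}.

\medskip\noindent
(4) \emph{The new system.}
Tile the plane by squares of side $200C_3w$ made of grid edges. Averaging over the
translates of this tiling, we find one for which at least $90$ percent of the paths
$\phi_{j,l}$, $j\in I$, are deep in their square $J(j,l)$. Choose $\varepsilon$ so small
that the squares have diameter less than $u/2000$. Then $J(j,1)\ne J(j,2)$. By
\eqref{cut}, the deep paths $\phi_{j,l}$ and the cycles $\tilde\omega_j^{J(j,l)}$ form a
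system at level $0.99\,u$. Its order is at least $0.9\cdot2\cdot0.9\,n\ge1.6\,n$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{few}]
Put $C_0:=1000\,C_1$ and $N_0:=\lceil400^2C_2\rceil$. Suppose that $x_1,\ldots,x_{N_0}$ are
surrounded and dirty, and have mutual distances at least $4C_0d$.

Since $x_i$ is dirty, a path of $d$ sites in $\{X=0\}\setminus Y(E_0\cap R)$ starts in
$B(x_i,d)$. By Lemma~\ref{safe} and $\delta_3<\theta$, one of its sites is in $V$. We
continue from there and obtain a safe path $\phi_i$ with $\phi_i(-4d)\in B(x_i,5d)$.

A segment of $\sigma r$ sites is not contained in $Y(\cD)$, by Lemma~\ref{lines} and
$\delta_3<\sigma$. Since $x_i$ is surrounded, there is thus a cyclic sequence of sites of
$U\cap H_0$, with gaps at most $5d$, that follows the circle of radius $C_0d/2$ around
$x_i$. Move each of these sites back by $4d$ steps in $U$, and join consecutive ones by
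Lemma~\ref{connect} with $k=9d$. By (L3), the resulting closed walks $\omega_i$ satisfy
$\lk(\omega_i,\phi_j)=1_{\{i=j\}}$.

We now have a system of order $N_0$ at level $u_0:=|t_*|/2\ge r/400$. Since
$1.6>0.99^{-2}$, Lemma~\ref{branch} can be iterated. It gives systems of order at least
$1.6^jN_0$ at the levels $u_j:=0.99^ju_0$, for as long as $u_j\ge r^{2/3}$. For
$j=\lceil7\log r\rceil$ we still have $u_j\ge r^{0.9}$, while the order exceeds $r^{3.2}$.
But the cycles of a system are linearly independent, and $R$ has at most $Cr^3$ edges. This
is a contradiction.

It remains to check that we stayed in $B(o,r/5)$. The construction starts in $B(o,r/50)$
and goes back in time by at most $r/100$. Paths move at speed at most $1$, and lowering
moves cycles at speed at most $2$. The connections in step (3) add at most
$\sum_jC_3\varepsilon u_j\le r/100$.
\end{proof}

%%%%%%%%%%%%%%%%%% APPENDIX %%%%%%%%%%%%%%%%%%%

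\appendix

\section{Proof of Proposition~\ref{block}}
\label{appA}

\subsection{Outline}

In the absence of $1$-errors, every $1$ has two parents that are $1$. Steering works
because a path of $1$'s must avoid the $0$-errors and so cannot be nearly straight. For
closing, we steer two paths around each other. If they were not connected, then the $1$'s
would contain a long thin spiral, and the $0$-errors would cut it.

\subsection{Steering}

Let $\ell$ be even. Call $x$ \emph{$\ell$-steerable} if for all $i\ne j$ there is an integer
$m\in[0,c_0\ell/10]$ with the following property: every path of $\ell/2$ sites in
\[
B(x,\ell)\cap\{z_j=x_j-m\}\cap\{\tau(x)-\ell<\tau\le\tau(x)\}
\]
with fewer than $c_0\ell$ $i$-steps meets $E_0$. For $c_0=c_0(p)$ small and $\ell$ large,
there are at most $e^{p\ell/4}$ such paths for each $m$. Each avoids $E_0$ with probability
at most $e^{-p\ell/2}$, and different values of $m$ are independent. Hence
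\begin{equation}
\label{steer}
\PP(x\text{ is not $\ell$-steerable})\le6\exp(-pc_0\ell^2/40).
\end{equation}

Suppose that $x$ is $\ell$-steerable, that $X(x)=1$, and that $B(x,\ell)$ contains no
$1$-error. Follow $1$'s for $\ell$ steps. Until $m$ $j$-steps have been made, take the
$j$-step if possible and the $i$-step otherwise. Afterwards avoid the $j$-step. If the
first phase lasts at least $\ell/2$ steps, then it contains at least $c_0\ell$ $i$-steps.
Otherwise the second phase does, because a path of $1$'s avoids $E_0$. So
Proposition~\ref{block}(a) holds at $x$ with $\ell$ in place of $L$. The same is then true
of \eqref{contract} for two such sites.

\subsection{Irregular sites}

Let $L$ be a multiple of $\ell$. Let $G$ be the graph of $1$'s in
$H_{\tau(x)-L'}\cap B(x,2L')$. Call $x$ \emph{irregular} if one of the following occurs:
\begin{itemize}
\item[(I1)] $x$ is not $L$-steerable.
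\item[(I2)] There is a path $z_0,\ldots,z_{L'}$ with $z_0\in H_{\tau(x)}\cap B(x,4L)$ such
that more than a quarter of the sites $z_{k\ell}$, $0\le k<L'/\ell$, are not
$\ell$-steerable.
\item[(I3)] Two sites of $G$ are at a finite graph distance of at least
$\lambda:=(L/(200\ell))^2$.
\end{itemize}
By \eqref{steer}, (I1) has probability at most $e^{-cL^2}$. The events in (I2) for
different $k$ involve disjoint time intervals. So (I2) has probability at most
\[
CL^2\,\big(2(\ell+1)^2\big)^{L'/\ell}\,\big(6e^{-pc_0\ell^2/40}\big)^{L'/(4\ell)}.
\]
We fix $\ell=\ell(p,b)$ so that this is at most $\frac13e^{-bL}$ for large $L$.

For (I3), condition on all times before $\tau(x)-L'$. The values at time $\tau(x)-L'$ are
then independent, and each is $0$ with probability at least $p$. Explore the successive
spheres of $G$ around a given site. If the exploration reaches distance $\lambda$, then at
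least half of the preceding spheres have at most $n_0:=CL'^2/\lambda$ sites. This number
does not depend on $L$. After each such sphere the exploration stops with conditional
probability at least $p^{6n_0}$. So (I3) has probability at most
$CL'^2(1-p^{6n_0})^{\lambda/2}$. For large $L$ the three bounds add up to at most
$e^{-bL}$.

\subsection{Closing}

Part (a) of the proposition follows from the failure of (I1). Suppose that (b) is false for
$x$ and $y$. Let $A_x$ and $A_y$ be the sets of sites reached from $x$ and from $y$ by paths
of $1$'s with at most $L'$ steps. Then $A_x$ and $A_y$ are disjoint, and no walk in $G$
joins them. We show that (I3) occurs.

\medskip\noindent
{\bf 1.} \emph{Two paths that wind around each other.}
We build paths $\phi$ in $A_x$ and $\psi$ in $A_y$ in $L'/\ell$ rounds of $\ell$ steps,
together with a target vector $v$ that initially equals $x-y$. A round is good if both
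current sites are $\ell$-steerable. Since (I2) fails, at least half of the rounds are good.
In a good round with $\|\phi-\psi-v\|\ge4\ell$ we use \eqref{contract}. In all other rounds
the two paths take equal steps, which is possible because each has two choices. After each
good round we move $v$ by a distance $c_0\ell/2$. By induction,
$\|\phi-\psi-v\|\le5\ell$ between rounds, and it is at most $6\ell$ at all times.

The target travels a total distance of at least $c_0L'/4\ge10L$. We move it radially to the
hexagon $\{\|v\|=20\ell\}$ in the plane of $H_0$, which takes a distance of at most $5L$.
We then move it around this hexagon, whose perimeter is $120\ell$. During the radial part
the winding of $\phi-\psi$ is bounded independently of $L$. So for large $L$ the difference
$\phi-\psi$ makes at least $L/(25\ell)$ turns around the origin.

\medskip\noindent
{\bf 2.} \emph{Two paths that do not.}
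Choose $i$ and $j$ with $x_i\ge y_i$ and $y_j\ge x_j$. Let $\phi'$ be a path in $A_x$ from
$x$ without $i$-steps, and let $\psi'$ be a path in $A_y$ from $y$ without $j$-steps, both
with $L'$ steps. Each of $\phi'-\psi$, $\phi'-\psi'$ and $\phi-\psi'$ stays in a closed
half-plane minus the origin, and so makes at most half a turn.

\medskip\noindent
{\bf 3.} \emph{A spiral.}
Consider the walk from the endpoint of $\phi$ through $x$ to the endpoint of $\phi'$.
Lowering it by parallel detours, as in Section~\ref{S4.3}, we see that these two endpoints
are joined in $G\cap A_x$. Let $\alpha$ be a shortest walk in $G$ between them. In the same
way, the endpoints of $\psi$ and $\psi'$ are joined by a walk $\beta$ in $G\cap A_y$.

Let $\omega$ be the closed walk formed by $\phi$, $\alpha$ and the reverse of $\phi'$.
Lowering by parallel detours turns it into a closed walk in $G$ that is contained in
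$\alpha\cup A_x$ and is therefore disjoint from $\beta$. Hence
$\lk(\omega,\psi)=\lk(\omega,\psi')$, as integers. By steps 1 and 2, the numbers of turns
of $\alpha$ around the two endpoints of $\beta$ differ by at least $L/(25\ell)-\frac32$.
So $\alpha$ makes at least $n:=\lceil L/(60\ell)\rceil$ turns around some site $z$.

Fix a lattice ray from $z$. The walk $\alpha$ visits this ray at $n-1$ or more moments,
with a full turn between consecutive ones. The visited sites are distinct, because $\alpha$
is self-avoiding. A full turn that starts at distance $k$ from $z$ takes at least $k$
steps. So $\alpha$ has length at least $1+2+\dots+(n-2)\ge\lambda$. Thus (I3) occurs,
contrary to the regularity of $x$. \qed

%%%%%%%%%%%%%%%%%% REFERENCES %%%%%%%%%%%%%%%%%%%

\begin{thebibliography}{99}

\bibitem{BS88}
P.\ Berman and J.\ Simon, Investigations of fault-tolerant networks of computers, in:
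\emph{Proc.\ 20th ACM Symposium on Theory of Computing} (1988) 66--77.

\bibitem{DLR02}
P.\ Dai Pra, P.-Y.\ Louis and S.\ R{\oe}lly, Stationary measures and phase transition for a
class of probabilistic cellular automata, ESAIM Probab.\ Stat.\ 6 (2002) 89--104.

\bibitem{EFHR10}
A.C.D.\ van Enter, R.\ Fern\'andez, F.\ den Hollander and F.\ Redig, A large-deviation view
on dynamical Gibbs-non-Gibbs transitions, Moscow Math.\ J.\ 10 (2010) 687--711.

\bibitem{EFS93}
A.C.D.\ van Enter, R.\ Fern\'andez and A.D.\ Sokal, Regularity properties and pathologies of
position-space renormalization-group transformations, J.\ Stat.\ Phys.\ 72 (1993)
879--1167.

\bibitem{FHM13}
R.\ Fern\'andez, F.\ den Hollander and J.\ Mart\'inez, Variational description of
Gibbs-non-Gibbs dynamical transitions for spin-flip systems with a Kac-type interaction,
arXiv preprint, September 2013.

\bibitem{FT03}
R.\ Fern\'andez and A.\ Toom, Non-Gibbsianness of the invariant measures of non-reversible
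cellular automata with totally asymmetric noise, Ast\'erisque 287 (2003) 71--87.

\bibitem{Ga90}
P.\ G\'acs, A Toom rule that increases the thickness of sets, J.\ Stat.\ Phys.\ 59 (1990)
171--193.

\bibitem{Ga21}
P.\ G\'acs, A new version of Toom's proof, arXiv:2105.05968.

\bibitem{Ge88}
H.-O.\ Georgii, \emph{Gibbs Measures and Phase Transitions}, de Gruyter, Berlin, 1988.

\bibitem{Ha60}
T.E.\ Harris, A lower bound for the critical probability in a certain percolation process,
Proc.\ Cambridge Philos.\ Soc.\ 56 (1960) 13--20.

\bibitem{Ku84}
H.\ K\"unsch, Non reversible stationary measures for infinite interacting particle systems,
Z.\ Wahrsch.\ Verw.\ Gebiete 66 (1984) 407--424.

\bibitem{LMS90}
J.L.\ Lebowitz, C.\ Maes and E.R.\ Speer, Statistical mechanics of probabilistic cellular
automata, J.\ Stat.\ Phys.\ 59 (1990) 117--170.

\bibitem{LS88}
J.L.\ Lebowitz and R.H.\ Schonmann, Pseudo-free energies and large deviations for
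non-Gibbsian FKG measures, Probab.\ Theory Relat.\ Fields 77 (1988) 49--64.

\bibitem{Ma97}
D.\ Makowiec, Gibbsian versus non-Gibbsian nature of stationary states for Toom
probabilistic cellular automata via simulations, Phys.\ Rev.\ E 55 (1997) 6582.

\bibitem{Ma99}
D.\ Makowiec, Stationary states of Toom cellular automata in simulations, Phys.\ Rev.\ E 60
(1999) 3787.

\bibitem{Po13}
L.\ Ponselet, \emph{Phase Transitions in Probabilistic Cellular Automata}, PhD thesis, 2013,
arXiv:1312.3612.

\bibitem{To80}
A.L.\ Toom, Stable and attractive trajectories in multicomponent systems, in:
\emph{Multicomponent Random Systems}, Dekker, New York, 1980, 549--575.

\end{thebibliography}

\end{document}
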